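# A short proof of the classification of second order families of special Lagrangian 4-folds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ionel classified the special Lagrangian 4-folds in $\mathbb C^4$ whose fundamental cubic is fixed at each point by a rotation of order greater than two. We give a short proof of this classification, with one case corrected as Dillen, Scharlach, Schoels and Vrancken showed it must be. The proof uses neither a list of the subgroups of $SO(4)$ nor Cartan–Kähler theory, and every calculation can be done by hand. A single rotation puts the cubic in one of four normal forms, and the Codazzi equation for the vanishing components then determines almost all of the geometry. We also describe the three families whose structure equations Ionel left unintegrated.

## 1. Introduction

Give $\mathbb C^4$ its standard metric, complex structure $J$, Kähler form $\omega$ and holomorphic volume form $\Omega$. A real 4-dimensional submanifold $L$ is *special Lagrangian* (SL) when $\omega$ and $\operatorname{Im}\Omega$ pull back to zero on it. These submanifolds were introduced by Harvey and Lawson [HL]. The second fundamental form of $L$ amounts to a harmonic cubic $C$ on each tangent space, the *fundamental cubic*.

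Bryant [Br] proposed sorting SL submanifolds by the stabilizer $G$ of $C$, and did so in dimension 3. Ionel [Io] treated dimension 4, for all $G\subset SO(4)$ that contain an element of order greater than two. Her proof lists the possible stabilizers and then prolongs the structure equations for each of them, using the Cartan–Kähler theorem for existence. Most of these calculations are long, and only their outcomes are recorded. Dillen, Scharlach, Schoels and Vrancken [DSSV] later found that the case $G=SO(2)\ltimes S_3$ was incomplete, and completed it.

We prove the classification in the following form. A Legendrian immersion in a unit sphere is *special Legendrian* if the cone over it is SL.

**Theorem 1.1.** *Let $L\subset\mathbb C^4$ be an SL 4-fold whose cubic is fixed, at a generic point, by a rotation of order greater than two (possibly infinite). Then, locally and up to rigid motion, $L$ is one of the following.*

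- **(a)** *A product of two SL surfaces in $\mathbb C^2$.*
- **(b)** *A developable 4-fold, that is, one ruled by affine 2-planes along each of which its tangent space is constant.*
- **(c)** *The image of $z\psi$, where $z$ runs along a curve $\operatorname{Im}z^4=c\ne0$ and $\psi$ is a special Legendrian 3-fold in $S^7$ whose cubic has a null direction at each point.*
- **(d)** *The image of $(z\psi,w)$, where $\psi$ is a special Legendrian surface in $S^5$ and $(z,w)$ runs over a Lagrangian surface in $\mathbb C^*\times\mathbb C$ on which $\operatorname{Im}(z^2dz\wedge dw)=0$.*
- **(e)** *A complex surface for a constant orthogonal complex structure that anticommutes with $J$.*

*Conversely, the cubic of any SL 4-fold of these kinds is fixed at each point by a rotation of order 3.*

Ionel states her results group by group, and we prove them in that form too. Below, $\mathbb T\cong A_4$ is the tetrahedral subgroup of $SO(3)$, the group $\mathbb O^+\cong S_4$ is the stabilizer of $x_1x_2x_3$, and $\mathbb I^+\cong A_5$ is the rotation group of the regular 4-simplex.

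| Stabilizer | Non-planar SL 4-folds | Theorem |
|---|---|---|
| $SO(3)$ | the $SO(4)$-invariant Harvey–Lawson examples | 3.6 |
| contains the circle $\operatorname{diag}(e^{it},e^{2it})$ | none | 3.6 |
| $SO(2)\ltimes S_3$ | products with a plane, and twisted cones | 3.6 |
| $SO(2)$ | the $SO(3)$-invariant members of (d) | 3.6 |
| $O(2)$ | a two-parameter subfamily of the preceding | 3.6 |
| $\mathbb T$, $\mathbb O^+$ | the torus-invariant Harvey–Lawson examples with $\lvert z_1\rvert=\dots=\lvert z_4\rvert$; the cone for $\mathbb O^+$ | 3.8 |
| any other finite group with an element of order $>3$, such as $\mathbb I^+$ | none | 3.9 |
| finite, with an element of order 3 fixing a plane | (a), (c) or (d) | 3.10 |
| finite, with an element of order 3 fixing no vector | (e), ruled if the cubic has a double root | 3.11 |

In the third row, [Io] asserts that only products occur. This is false: the product of a line with a non-planar SL cone in $\mathbb C^3$ is a counterexample [DSSV]. We prove a corrected statement. The finer local normal forms of [DSSV] for that row are not needed here.

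The proof is short for three reasons. We use one element of $G$ at a time, which leaves four normal forms. We differentiate only components of $C$ whose values are prescribed by the normal form, so the Codazzi equation becomes a small linear system for the connection. In the main case this system is solved by a sum of squares (Lemma 3.2). Finally, a single integration lemma (Lemma 2.2) produces both (c) and (d). Second derivatives of $C$ are computed only once, to exclude symmetry of order 4.

The families themselves are known, and decomposing $C$ into weights is the method of [Br, Io]. Construction (c) is due to Castro and Urbano [CU1], Haskins [Ha] and Joyce [J1]. Construction (d) appears in [Io] for the round sphere, and in general it is a case of [CU2, Theorem 1]. Twisted cones go back to [Br, J2]; see [Lo] for 4-folds ruled by planes. Lemmas 2.2 and 3.3 are in the spirit of the warped product decompositions of [No, SV, LW, DSSV], but are proved directly.

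## 2. Special Lagrangian Geometry in $\mathbb C^4$

### 2.1. Structure equations

Let $x:L\to\mathbb C^4$ be a connected SL immersion. Write $D$ for the flat derivative and $\nabla$ for the Levi-Civita connection of $L$. Then
$$D_XY=\nabla_XY+JC_XY,\qquad C(X,Y,Z)=\langle C_XY,Z\rangle,$$
where $C$ is symmetric and traceless. Put $T(X,\cdot,\cdot,\cdot)=\nabla_XC$. The Gauss and Codazzi equations say that
$$R(X,Y)=[C_X,C_Y],\qquad T\text{ is totally symmetric}.$$
In particular $T$ is traceless. If $C(a,b,c)$ vanishes identically for vector fields $a,b,c$, then
$$T(X,a,b,c)=-C(\nabla_Xa,b,c)-C(a,\nabla_Xb,c)-C(a,b,\nabla_Xc).\tag{1}$$

By the slice theorem, the conjugacy class of the stabilizer of $C$ is locally constant on a dense open subset of $L$. Near each point of this subset there is a smooth orthonormal frame in which the stabilizer is a fixed group $G$. We work in such frames, not necessarily oriented. When necessary we discard a closed nowhere dense set, so that a given function is locally either zero or nowhere zero. The word *locally* refers to the dense open set that remains.

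Being minimal, $L$ is real analytic. Hence lying in an explicit example, splitting as a product, being holomorphic, or being tangent to a group action extends from an open subset to all of $L$. Since $C\equiv0$ only for planes, we assume $C\neq0$.

**Lemma 2.1.** *If $TL=U\oplus V$ is a parallel orthogonal splitting into plane fields, then $C_YZ=0$ for $Y\in U$ and $Z\in V$, and $L$ is locally a product of two SL surfaces.*

**Proof.** The curvature preserves $U$, so
$$0=\langle R(Y,Z)Z,Y\rangle=\langle C_YY,C_ZZ\rangle-|C_YZ|^2 .$$
Sum over orthonormal bases of $U$ and $V$. Since $\sum C_ZZ=-\sum C_YY$, we obtain $|\sum C_YY|^2+\sum|C_YZ|^2=0$. Thus $C_YZ=0$, and the complex planes $U+JU$ and $V+JV$ are constant. So $L$ is a product of Lagrangian surfaces. Their phases add up to a constant, so each is constant, and a rigid motion makes both zero. $\square$

Recall that the SL surfaces in $\mathbb C^2$ are the holomorphic curves for the coordinates $x_1-ix_2$, $y_1+iy_2$.

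### 2.2. Submanifolds built on a Legendrian immersion

Let $k=2$ or $3$. Let $\psi:N^k\to S^{2k+1}$ be Legendrian, and let $(z,w):\Sigma^{4-k}\to\mathbb C^*\times\mathbb C^{3-k}$ be an immersion, called the *profile*. For $k=3$, omit $w$ and $dw$ throughout. Consider
$$x=(z\psi,w):\Sigma\times N\to\mathbb C^4.\tag{2}$$
The form $x^*\omega$ is the pullback of the Kähler form by the profile. Also $x^*\Omega=\pm z^kdz\wedge dw\wedge\psi^*\Upsilon$, where $\Upsilon$ is the holomorphic volume form of $\mathbb C^{k+1}$ contracted with the position vector.

The phase of $x$ is therefore a function on $\Sigma$ plus a function on $N$. So $x$ is SL exactly when, after a constant unit factor is moved between $z$ and $\psi$, the map $\psi$ is special Legendrian and the profile is Lagrangian with
$$\operatorname{Im}(z^kdz\wedge dw)=0.\tag{3}$$
For $k=3$ this says that $\operatorname{Im}z^4=c$. For $k=2$ it says that the profile is pseudo-holomorphic for the orthogonal almost complex structure with Kähler form $\operatorname{Re}(z^2dz\wedge dw)/|z|^2$. This is the fact recalled after Lemma 2.1, applied at each point.

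Write $z=\rho e^{i\vartheta}$. For $Y,Y'$ tangent to $N$ and $Z,Z'$ tangent to $\Sigma$, differentiating (2) gives
$$C|_{TN}=\rho^2C_\psi,\qquad C(Y,Y',Z)=\langle Y,Y'\rangle\,d\vartheta(Z),\qquad C(Y,Z,Z')=0.\tag{4}$$
Here $C_\psi$ is the cubic of $\psi$. It is harmonic, and it vanishes identically only when $\psi$ is a great sphere.

**Lemma 2.2.** *Let $W\subset TL$ be a distribution of rank $k\in\{2,3\}$. Let $\eta:L\to\mathbb C^4$ be nowhere zero and orthogonal to $W+JW$. Suppose that*
$$D_XY\equiv\langle X,Y\rangle\,\eta\pmod{W+JW}$$
*for all tangent vectors $X$ and all sections $Y$ of $W$. Then near each point, up to rigid motion, $x$ has the form (2), with $W=TN$ and $(z\psi,0)=-\eta/|\eta|^2$.*

**Proof.** Let $Y_j$ be an orthonormal frame of $W$, and put $\omega_j=\langle\cdot,Y_j\rangle$ and $E=W+JW+\mathbb C\eta$. Differentiating $dY_j\equiv\omega_j\eta$ gives $\omega_j\wedge d\eta\equiv0$ modulo $E$. As $k\ge2$, we have $d\eta\equiv0$ modulo $E$. Thus $E$ is constant. We take $E=\mathbb C^{k+1}\times0$ and write $x=(x',w)$.

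Put $\nu=-\eta/|\eta|^2$. Differentiating the Hermitian orthogonality of $\nu$ and $Y_j$ gives
$$d\nu=\textstyle\sum\omega_jY_j+\beta\nu\tag{5}$$
for a complex 1-form $\beta$. The $Y_j$-component of $dx'$ is also $\omega_j$, so $d(x'-\nu)=\lambda\nu$ for some 1-form $\lambda$. Differentiating gives $\lambda\wedge\omega_j=0$ for all $j$, so $\lambda=0$. After a translation, $x'=\nu$.

The $\nu$-component of the derivative of (5) is $d\beta=0$. Since $\operatorname{Re}\beta=d\log|\nu|$, we can write $\beta=dz/z$ with $|z|=|\nu|$. Then $\psi=\nu/z$ has unit length and $d\psi=z^{-1}\sum\omega_jY_j$. So $\psi$ is constant along $W^\perp$ and is a Legendrian immersion of the leaf space of $W^\perp$. Finally, $dx(Y_j)=Y_j$ shows that $dz$ and $dw$ vanish on $W$. Their common kernel is exactly $W$, because $x$ is an immersion. $\square$

## 3. Second Order Families

### 3.1. Normal forms

From an orthonormal frame form $u=(e_1-ie_2)/\sqrt2$ and $v=(e_3-ie_4)/\sqrt2$. Let $U$ and $V$ be the corresponding real planes. We extend all tensors, including the metric, complex-multilinearly to $TL\otimes\mathbb C$. The scalar $i$ of this complexification is unrelated to $J$. We write $|y|^2=\langle y,\bar y\rangle$ and $C_{uuv}=C(u,u,v)$, and so on.

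The trace conditions are $C_{uv\bar v}=-C_{uu\bar u}$ and $C_{u\bar uv}=-C_{vv\bar v}$. Hence $C$ is determined by eight *basic components*. A rotation $g$ with $gu=\lambda u$ and $gv=\mu v$ multiplies them by these factors:

| $uuu$ | $vvv$ | $uu\bar u$ | $vv\bar v$ | $uuv$ | $uu\bar v$ | $uvv$ | $\bar uvv$ |
|---|---|---|---|---|---|---|---|
| $\lambda^3$ | $\mu^3$ | $\lambda$ | $\mu$ | $\lambda^2\mu$ | $\lambda^2\bar\mu$ | $\lambda\mu^2$ | $\bar\lambda\mu^2$ |

Call the last four components *mixed*. We define the following types by listing the basic components that may be nonzero.

- Type I: $uuu,\ vvv,\ vv\bar v$. The subtype $\mathrm I_0$ has $C_{uuu}=0$.
- Type II: $uuu,\ uuv,\ uvv,\ vvv$. The subtype $\mathrm{II}_0$ has $C_{uuu}=C_{uvv}=0$ and $C_{uuv}\neq0$.
- Type III: $uuv,\ uu\bar v$.
- Type IV: $uuv,\ \bar uvv$.

Type $\mathrm I_0$ is invariant under all rotations of $U$.

**Proposition 3.1.** *Suppose that $C$ is fixed by a rotation $g$ of order $d>2$. Then the following hold in a suitable frame.*

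1. *If $d=3$, then $C$ has type I when $g$ fixes a plane, and type II otherwise.*
2. *If $d>3$, then $C$ has type $\mathrm I_0$, or else $C_{uuv}\ne0$ and $C$ has type III, IV or $\mathrm{II}_0$ according as $d=4$, $d=5$ or $d\geq6$.*
3. *If $d>6$ and $C$ is not of type $\mathrm I_0$, then $C_{uuv}$ is its only nonzero basic component.*

*In particular, a finite stabilizer has no element of order greater than 6.*

**Proof.** We may interchange $u$ with $v$, and $v$ with $\bar v$. For $d=3$ we can then assume $\mu=1$ or $\mu=\lambda$, and the claim is read from the table.

Let $d>3$. If $\mu=1$, the table gives type $\mathrm I_0$, and the case $\lambda=1$ is symmetric. Otherwise $C_{uu\bar u}=C_{vv\bar v}=0$. If the mixed components also vanish, we again get type $\mathrm I_0$, because $\lambda^3$ and $\mu^3$ are not both 1.

In the remaining case we may assume $C_{uuv}\ne0$. Then $\mu=\lambda^{-2}$, and $\lambda$ has order $d$. The factors for $uuu$, $vvv$, $uu\bar v$, $uvv$, $\bar uvv$ are $\lambda^3,\lambda^{-6},\lambda^4,\lambda^{-3},\lambda^{-5}$. This gives (2) and (3). For $d>6$, both possibilities are invariant under a circle. $\square$

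### 3.2. The Codazzi equation

Let $\theta=\sigma v+\tau\bar v$ be the $V\otimes\mathbb C$ component of $\nabla u$, and write $\bar\theta(X)=\overline{\theta(\bar X)}$. For sections $Z$ of $V$,
$$\nabla u\equiv\theta\pmod u,\qquad \nabla Z\equiv-\langle\bar\theta,Z\rangle u-\langle\theta,Z\rangle\bar u\pmod{V\otimes\mathbb C}.\tag{6}$$
In particular $\nabla v\equiv-\bar\sigma u-\tau\bar u$ modulo $v$. The splitting $U\oplus V$ is parallel exactly when $\theta=0$. Put
$$n=\theta(u),\qquad m=\theta(\bar u),\qquad P=\theta|_{V\otimes\mathbb C}.$$
From now on $Z,Z'$ denote vectors in $V$.

Suppose first that $C$ has type I. Put $r=C_{uuu}$ and $\xi=C_u\bar u\in V$. Then $C(Y,Y',Z)=\langle Y,Y'\rangle\langle\xi,Z\rangle$ for $Y,Y'\in U$. For $y\in V\otimes\mathbb C$, define a symmetric endomorphism $M_y$ of $V\otimes\mathbb C$ by
$$\langle M_yZ,Z'\rangle=-C(y,Z,Z')+\langle y,Z\rangle\langle\xi,Z'\rangle+\langle y,Z'\rangle\langle\xi,Z\rangle .$$
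Since $C$ is traceless, $\operatorname{tr}M_y=4\langle\xi,y\rangle$. Where $\xi\ne0$, let $f\in V$ be a unit vector orthogonal to $\xi$.

**Lemma 3.2.** *Let $C$ have type I.*

1. *If $r\ne0$, then $P=0$ and $n=0$.*
2. *If $\xi\neq0$ and $M_f\ne0$, then $m$ is real, and $(\nabla_XY)^V=\langle X,Y\rangle m$ for all tangent $X$ and all sections $Y$ of $U$.*

**Proof.** By (1) and (6),
$$T(X,u,Z,Z')=\langle M_{\theta(X)}Z,Z'\rangle,\quad T(X,u,u,Z)=r\langle\bar\theta(X),Z\rangle,\quad T(X,u,u,\bar u)=-2\langle\theta(X),\xi\rangle .$$
The symmetry of $T$ therefore gives
$$M_n=r\bar P,\qquad r\langle\bar n,Z\rangle=-2\langle PZ,\xi\rangle,\qquad M_{PZ}Z'=M_{PZ'}Z,\qquad M_m=M_{\bar m}.\tag{7}$$
The last identity expresses that $T(u,\bar u,Z,Z')$ is real.

(1) By the first identity, $P$ is symmetric. Take an orthonormal basis $Z_j$ of $V$. The third identity and the definition of $M$ give
$$4\langle P\xi,n\rangle=\operatorname{tr}M_{Pn}=\sum_j\langle M_{PZ_j}n,Z_j\rangle=\operatorname{tr}(M_nP)-\langle P\xi,n\rangle+\langle\xi,n\rangle\operatorname{tr}P .$$
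The first two identities give $\operatorname{tr}(M_nP)=r|P|^2$, $\ 4\langle\xi,n\rangle=r\operatorname{tr}\bar P$ and $2\langle P\xi,n\rangle=-r|n|^2$. Hence
$$r\left(|P|^2+\tfrac14|\operatorname{tr}P|^2+\tfrac52|n|^2\right)=0 .$$

(2) If $M_y=0$, taking the trace shows that $y$ is a multiple of $f$, so $y=0$. Thus $y\mapsto M_y$ is injective, and $m$ is real by (7).

It remains to show that $n=0$ and $P=0$. For $r\ne0$ this is part (1). For $r=0$, the first two identities in (7) give $n=0$ and $PZ=\ell(Z)f$ for a linear form $\ell$. The matrix $M_f$ is real, symmetric, traceless and nonzero, hence invertible. So the third identity reads $\ell(Z)Z'=\ell(Z')Z$, and $\ell=0$. Thus $\theta(X)=\langle X,u\rangle m$ with $m$ real, which is the assertion. $\square$

The next lemma deals with the case $M_f=0$.

**Lemma 3.3.** *Let $e$ be a unit vector field and $s$ a nowhere zero function such that $C_eY=sY$ for all $Y\perp e$. Then near each point $x=z\psi$, with $\operatorname{Im}z^4=c\ne0$ and $TN=e^\perp$.*

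**Proof.** Put $W=e^\perp$, $AX=\nabla_Xe$ and $a=Ae$. Since $C_e$ is traceless, $C_ee=-3se$. For $Y,Y'\in W$, differentiation gives
$$T(X,e,e,e)=-3\,ds(X),\qquad T(X,e,e,Y)=-5s\langle AX,Y\rangle,$$
$$T(X,e,Y,Y')=ds(X)\langle Y,Y'\rangle-C(AX,Y,Y').$$
Let $B$ be the traceless symmetric endomorphism of $W$ defined by $C(a,\cdot,\cdot)$. The symmetry of $T$ gives
$$3\,ds(a)=5s|a|^2,\qquad 5sA|_W=B-ds(e)\,\mathrm{Id}.$$
The trace of $T(\cdot,\cdot,e,a)$ is zero, so
$$0=2\,ds(a)+\operatorname{tr}(BA|_W)=\tfrac{10}3s|a|^2+\frac{|B|^2}{5s}.$$
Therefore $a=0$ and $A|_W=-h\,\mathrm{Id}$ for a function $h$. Apply Lemma 2.2 with $\eta=he+sJe$. By (4) we have $s=d\vartheta(e)$, so $c\ne0$. $\square$

**Proposition 3.4.** *Let $C\ne0$ have type I. Locally, one of the following holds.*

1. *$\xi=0$, and $C|_U$ and $C|_V$ are both nonzero. Then $L$ is a product of two SL surfaces.*
2. *$\xi=0$, and one of $C|_U$, $C|_V$ vanishes. Then $L$ is developable.*
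3. *$\xi\ne0$ and $M_f=0$. Then $L$ is as in Theorem 1.1(c), with $\rho^2C_\psi=C|_U$.*
4. *$\xi\ne0$ and $M_f\ne0$. Then $L$ is as in Theorem 1.1(d), with $TN=U$.*

**Proof.** If $\xi=0$, then $C=C|_U+C|_V$, and $C$ also has type I with $U$ and $V$ interchanged.

In case (1), Lemma 3.2(1) applies to both planes. It shows that the splitting is parallel along $V$ and along $U$, and Lemma 2.1 applies.

In case (2) we may assume $C|_V=0$ and $r\neq0$. Then $C_Z=0$ and $P=0$, so $D_Z$ preserves $U$ and $V$. The leaves of $V$ are thus open subsets of planes, and $TL$ is constant along them.

In case (3), write $\xi=se$ with $s=|\xi|$. The equation $M_f=0$ says that $C_ef=sf$ and $C(f,f,f)=0$. Also $C_eY=sY$ for $Y\in U$. So Lemma 3.3 applies, and $f$ is a null direction of $C|_{e^\perp}$.

In case (4), Lemma 3.2(2) allows us to apply Lemma 2.2 with $W=U$ and $\eta=m+J\xi$. $\square$

Now suppose that $C$ has type II. Then $C=\varphi+\bar\varphi$, where the binary cubic $\varphi$ is the restriction of $C$ to $H=\operatorname{span}_{\mathbb C}(u,v)$. If $\varphi$ is the cube of a linear form, then $C$ falls under Proposition 3.4(2) in another frame.

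**Lemma 3.5.** *Let $C$ have type II, with $\varphi$ not a cube. Then $\tau=0$, the tensor $T$ vanishes whenever one argument lies in $H$ and another in $\bar H$, and $L$ is as in Theorem 1.1(e). Type $\mathrm{II}_0$ cannot occur on an open set.*

**Proof.** For $y,y'\in H$, formula (1) gives
$$T(X,y,y',\bar u)=-\bar\tau(X)\,\varphi(y,y',v),\qquad T(X,y,y',\bar v)=\bar\tau(X)\,\varphi(y,y',u).$$
Exchanging $X\in\bar H$ with the last argument, and $X\in H$ with the second, we find
$$\varphi\big(\bar\tau(\bar u)u+\bar\tau(\bar v)v,\cdot,\cdot\big)=0,\qquad \varphi\big(\bar\tau(u)v-\bar\tau(v)u,\cdot,\cdot\big)=0 .$$
A binary cubic with a null direction is a cube, so $\tau=0$. The formulas above and their conjugates then give the claim about $T$.

Since $\tau=0$, the complex structure $K$ on $TL$ with $+i$ eigenspace $H$ is parallel. Type II means that $K$ anticommutes with every $C_X$. Extend it to $\mathbb C^4=TL\oplus JTL$ by $K(X+JY)=KX-JKY$. The extension is orthogonal, anticommutes with $J$ and commutes with $D$. It is therefore constant, and $L$ is $K$-holomorphic.

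In type $\mathrm{II}_0$ the cubic $\varphi$ is not a cube. With $a=C_{uuv}$, formula (1) gives
$$T(X,u,u,u)=-3a\,\sigma(X),\qquad T(X,u,v,v)=2a\,\bar\sigma(X)-C_{vvv}\,\sigma(X).$$
Both vanish for $X\in\bar H$. Hence $\sigma$ and $\bar\sigma$ vanish on $\bar H$, which means that $\sigma=0$. So $U$ is parallel, and Lemma 2.1 contradicts $a\ne0$. $\square$

### 3.3. Continuous symmetry

**Theorem 3.6.** *Suppose that $\dim G>0$ and $C\ne0$. Then $G$ contains no conjugate of the circle $\operatorname{diag}(e^{it},e^{2it})$, and one of the following holds.*

1. *$G=SO(3)$. Then $L$ is congruent to an open subset of a Harvey–Lawson example $\{z\mathbf u:\mathbf u\in S^3\subset\mathbb R^4,\ \operatorname{Im}z^4=c\}$ with $c\neq0$.*
2. *$G=SO(2)\ltimes S_3$. Then $L$ is developable. Locally it is either the product of a holomorphic curve with $\mathbb R^2$, or a twisted cone*
$$\{x_0(p)+Z:\ p\in S,\ Z\in V_p\}.$$
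*Here $S$ is a surface, the planes $V_p$ sweep out an SL cone with tangent space $\Pi_p$ along $V_p$, and $x_0:S\to\mathbb C^4$ solves the linear system $dx_0(T_pS)\subset\Pi_p$. Conversely, every twisted cone is SL and developable where it is immersed.*
3. *$G=SO(2)$ or $O(2)$. Then $L$ is locally $\{(z\mathbf u,w):\mathbf u\in S^2\subset\mathbb R^3\}$, for a pseudo-holomorphic profile $(z,w)$. It is invariant under $SO(3)$, with 2-spheres as orbits. The examples with $G=O(2)$ form a two-parameter family, given by Proposition 3.7.*

**Proof.** A cubic fixed by $\operatorname{diag}(e^{it},e^{2it})$ has a single nonzero basic component, which is mixed. It has type $\mathrm{II}_0$ in a suitable frame, so Lemma 3.5 excludes it. In general $G$ contains an element of order greater than 6, so Proposition 3.1 and Lemma 3.5 show that $C$ has type $\mathrm I_0$. We go through cases (2)–(4) of Proposition 3.4.

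*Case $\xi\ne0$, $M_f=0$.* Here $C|_{e^\perp}=0$, so $G=SO(3)$. Also $C_\psi=0$, so $\psi$ is the unit sphere of an SL 4-plane. This is (1).

*Case $\xi=0$.* Interchange the planes, so that $C=C|_U$. The stabilizer of such a cubic is $SO(2)\ltimes S_3$. By Proposition 3.4(2), $L$ is developable, and $U$ and $V$ descend to the leaf space $S$ of $V$. Thus $x=x_0(p)+Z$, where $dx_0$ takes values in $\Pi_p=U_p+V_p$.

By Lemma 3.2(1), $\theta(X)=\langle X,u\rangle m$. If $m\equiv0$, then Lemma 2.1 gives the product. Otherwise, (6) and $C_Z=0$ show that the differential of $(p,Z)\mapsto Z$ takes values in $\Pi_p$, and is onto when $\langle m,Z\rangle\ne0$. So the planes $V_p$ sweep out an SL cone. Conversely, the differential of any twisted cone takes values in the SL plane $\Pi_p$, which is constant along the ruling. This is (2).

*Case $\xi\ne0$, $M_f\ne0$.* Here $L$ has the form (d) with $C_\psi=0$, which is the form stated in (3). To identify $G$, note that a maximal torus fixes no nonzero cubic and that $-1\notin G$. The identity component of $G$ is therefore a circle or a standard $SO(3)$, and the latter would give $M_f=0$. So it is the circle of rotations of $U$, and $G$ preserves $U$, $V$ and $\xi$.

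An element of $G$ outside the circle must reverse $f$ and act on $U$ by a reflection. Since $C(f,f,f)=-C(f,\xi,\xi)/|\xi|^2$, such elements exist exactly when $C(f,f,f)=0$. Then $G=O(2)$, and otherwise $G=SO(2)$. The next proposition completes the proof. $\square$

We now study the profiles in family (d), for arbitrary $\psi$. By (4), $\xi$ is the gradient of $\vartheta$, and we assume it is nonzero.

If $dz$ has rank one, then so does $dw$, because the profile is Lagrangian. The profile is then a product of curves. By (3) it is, up to rigid motion, $\operatorname{Im}z^3=c$, $w\in\mathbb R$. This one-parameter family satisfies $C(f,f,f)=0$.

If $dz$ has rank two, use $(\rho,\vartheta)$ as coordinates. The profile equations become
$$\operatorname{Im}(\bar w_\rho w_\vartheta)=-\rho,\qquad \operatorname{Im}\big(e^{3i\vartheta}(w_\vartheta-i\rho w_\rho)\big)=0 .$$
They are equivalent to
$$w_\rho=\frac\rho q\,e^{i\chi},\qquad w_\vartheta=\Big[\Big(q+\frac{\rho^2}q\Big)\cot\phi-iq\Big]e^{i\chi},\qquad \phi=3\vartheta+\chi,\tag{8}$$
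for real functions $q>0$ and $\chi$ with $\sin\phi\ne0$. In particular, $w_\vartheta$ is an analytic function of $\rho$, $\vartheta$ and $w_\rho$. By the Cauchy–Kovalevskaya theorem, the general profile depends on the initial curve $w(\rho,0)$, that is, on two real functions of one variable.

**Proposition 3.7.** *The profiles (8) with $C(f,f,f)=0$ are those for which $\chi=\chi(\vartheta)$ and $q^2=\kappa(\vartheta)-\chi'\rho^2$, where*
$$\chi''=2\chi'(\chi'-1)\cot\phi,\qquad \kappa'=2(\chi'-2)\,\kappa\cot\phi .\tag{9}$$
*Up to rigid motion they form a two-parameter family, and $M_f\neq0$ when $\chi'\ne1$.*

**Proof.** The vector $f$ is proportional to $\partial_\rho$, and $C(\partial_\rho,\partial_\rho,\partial_\rho)=\operatorname{Im}(\bar w_\rho w_{\rho\rho})=|w_\rho|^2\chi_\rho$. So the condition is $\chi=\chi(\vartheta)$.

The imaginary and real parts of $e^{-i\chi}(w_{\rho\vartheta}-w_{\vartheta\rho})=0$ then give
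$$qq_\rho=-\chi'\rho,\qquad (q^2)_\vartheta=-2\big((2-\chi')q^2+\chi'\rho^2\big)\cot\phi .$$
The first equation gives $q^2=\kappa-\chi'\rho^2$. Comparing powers of $\rho$ in the second gives (9). Conversely, each solution of (9) determines $w$ up to translation.

System (9) is autonomous in the three variables $(\phi,\chi',\kappa)$. Translating $\vartheta$ corresponds to the rigid motion $(z,w)\mapsto(e^{it}z,e^{-3it}w)$, so two parameters remain. They are effective: by Lemma 2.2, the distribution $U$ determines the profile up to these motions, translations of $w$, and the sign of $w$.

Finally, $C(\partial_\rho,\partial_\rho,\partial_\vartheta)=1+\chi'|w_\rho|^2$. Hence
$$\langle M_ff,\partial_\vartheta\rangle=1-C(f,f,\partial_\vartheta)=\frac{(1-\chi')|w_\rho|^2}{1+|w_\rho|^2}.\qquad\square$$

*Remark.* Where $\chi'\ne0,1$, system (9) has the first integrals $(\chi'-1)^4/(\chi'^3\sin^2\phi)$ and $\kappa(\chi'-1)/\chi'^2$, so it can be solved by quadratures.

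### 3.4. Discrete symmetry

#### 3.4.1. Polyhedral symmetry

Each polyhedral group considered in [Io] contains $\mathbb T$.

**Theorem 3.8.** *If $G$ is finite and contains $\mathbb T$, then $L$ is congruent to an open subset of*
$$|z_1|=|z_2|=|z_3|=|z_4|,\qquad \operatorname{Re}(z_1z_2z_3z_4)=c .$$
*Moreover, $c=0$ exactly when $G=\mathbb O^+$.*

The particular nonzero value of $c$ given in [Io] reflects a choice of scale.

**Proof.** Take a frame $e_0,\dots,e_3$ in which $\mathbb T$ fixes $e_0$ and acts on $W=e_0^\perp$ by even sign changes and cyclic permutations. Then
$$C=3s\,x_0(x_1^2+x_2^2+x_3^2-x_0^2)+6t\,x_1x_2x_3 .$$
Since $G$ is finite, $t\ne0$, and we may assume $t>0$. We have $G=\mathbb O^+$ exactly when $s=0$, because $\mathbb O^+$ contains elements that reverse $e_0$.

Let $d$ be one of the four vectors $(\pm e_1\pm e_2\pm e_3)/\sqrt3$ with an even number of minus signs. The rotation of order 3 about $d$ shows that $C$ has type I with $V=V_d=\operatorname{span}(e_0,d)$. Put $b=t/\sqrt3$. Then $\xi=se_0-bd$ and $\langle M_{be_0+sd}\,e_0,d\rangle=-b^2\ne0$. So Lemma 3.2(2) applies. Writing $\pi_d$ for the projection onto $V_d^\perp$, it gives
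$$\pi_d\nabla_XZ=-\langle m_d,Z\rangle\,\pi_dX\qquad\text{for sections $Z$ of $V_d$}.$$

Take $Z=e_0$. Then $\nabla_Xe_0\in\mathbb Rd$ for $X\in V_d$. As this holds for all four $d$, we get $\nabla_{e_0}e_0=0$ and $\nabla e_0|_W=-h\,\mathrm{Id}$ for a function $h$.

Take $Z=d$. The $W$-component of $\nabla_Xd$ is $-h_d\pi_dX$, where $h_d=\langle m_d,d\rangle$. Since $\sum d=0$, we have $\sum h_d\pi_d=0$. Now $\langle\pi_dd',d'\rangle=8/9$ for $d\ne d'$, so any three of the $h_d$ sum to zero. Hence they all vanish.

It follows that $\nabla_Xe_j=h\langle X,e_j\rangle e_0$ for $j=1,2,3$. For $\{j,k,l\}=\{1,2,3\}$ we obtain
$$D_{e_j}e_j=\eta:=he_0+sJe_0,\qquad D_{e_j}e_k=tJe_l .$$
The fields $e_1,e_2,e_3$ commute, so $W$ has flat leaves. The Gauss equation of a leaf in $\mathbb C^4$ gives $|\eta|=t$.

By Lemma 2.2, $x=z\psi=-\eta/t^2$, and $t=1/|z|$ is constant on each leaf. In coordinates $y_j$ on a leaf with $\partial/\partial y_j=e_j/t$, the frame $(\psi,\psi_1,\psi_2,\psi_3)$ is unitary and satisfies
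$$\psi_{jj}=-\psi,\qquad\psi_{jk}=J\psi_l .$$
This system determines $\psi$ from its initial frame. One solution is $\frac12(e^{i\varepsilon\cdot y})_\varepsilon$, where $\varepsilon$ runs over the four sign vectors with $\varepsilon_1\varepsilon_2\varepsilon_3=1$.

After applying an element of $SU(4)$ and absorbing a unit scalar into $z$, we may assume that $\psi$ is this solution. Its four coordinates have equal modulus and product $1/16$. The form $\psi^*\Upsilon$ is imaginary, so $\operatorname{Re}z^4$ is constant. This gives the stated equations. By (4), $s\equiv0$ exactly when $\arg z$ is constant, that is, when $c=0$. $\square$

#### 3.4.2. Symmetries of order 6, 5 and 4

**Theorem 3.9.** *If $G$ is finite and has an element of order greater than 3, then $G=\mathbb O^+$ and $L$ is the cone of Theorem 3.8. In particular, no finite stabilizer with an element of order 5 or 6 occurs, so $\mathbb I^+$ does not occur. Nor does any cyclic or dihedral stabilizer with an element of order 4.*

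**Proof.** By Proposition 3.1, $C_{uuv}\ne0$ and $C$ has type $\mathrm{II}_0$, IV or III. Lemma 3.5 excludes the first, which settles order 6.

*Order 5 (type IV).* Put $a=C_{uuv}$ and $b=C_{\bar uvv}$. If $b=0$ we are in type $\mathrm{II}_0$, so assume $ab\ne0$. By (1),
$$\begin{aligned}
T(\cdot,u,u,u)&=-3a\sigma,& T(\cdot,u,u,\bar u)&=-a\bar\tau,& T(\cdot,u,u,\bar v)&=-2\bar b\tau,\\
T(\cdot,u,\bar u,\bar v)&=-\bar b\bar\sigma,& T(\cdot,v,v,v)&=3b\tau,& T(\cdot,u,v,v)&=2a\bar\sigma .
\end{aligned}$$
Comparing the expressions for $T_{uuu\bar u}$, $T_{uu\bar u\bar v}$, $T_{uuu\bar v}$ and $T_{uvvv}$ gives
$$3\sigma(\bar u)=\bar\tau(u),\qquad a\bar\tau(\bar v)=2\bar b\tau(\bar u)=\bar b\bar\sigma(u),$$
$$3a\sigma(\bar v)=2\bar b\tau(u),\qquad 3b\tau(u)=2a\bar\sigma(v).$$
Take absolute values. The first line gives $\sigma(\bar u)=\tau(\bar u)=\tau(v)=0$, and the second gives $\sigma(\bar v)=\tau(u)=0$.

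The substitution $(u,v)\mapsto(v,\bar u)$ preserves type IV. It sends $(a,b)$ to $(b,\bar a)$ and $(\sigma,\tau)$ to $(-\tau,-\bar\sigma)$. It turns the first three conclusions into $\tau(\bar v)=\sigma(v)=\sigma(u)=0$. Hence $\theta=0$, and Lemma 2.1 contradicts $a\ne0$.

*Order 4 (type III).* Put $\zeta=C_uu\in V\otimes\mathbb C$. Then $C_u\bar u=0$, $C_uZ=\langle\zeta,Z\rangle\bar u$ and $C_ZZ'=0$. If $\zeta$ and $\bar\zeta$ are linearly dependent, then $C$ is a multiple of $x_1x_2x_3$ in a suitable frame, and Theorem 3.8 applies. We assume that they are independent and derive a contradiction.

By (1), $T$ vanishes when three arguments lie in $V$, and
$$T(\cdot,u,u,u)=-3\langle\theta,\zeta\rangle,\qquad T(\cdot,u,u,\bar u)=-\langle\bar\theta,\zeta\rangle,$$
$$T(\cdot,u,Z,Z')=\langle\bar\theta,Z\rangle\langle\zeta,Z'\rangle+\langle\bar\theta,Z'\rangle\langle\zeta,Z\rangle .$$
The last formula forces $P=0$. Consequently $T$ also vanishes when one argument lies in $V$ and three lie in $U$.

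Since $T(\bar u,u,Z,Z')$ is real, the symmetric products $\bar n\cdot\zeta$ and $n\cdot\bar\zeta$ are equal. Hence $n=\kappa\zeta$ with $\kappa$ real. The two expressions for $T_{uuu\bar u}$ give
$$\gamma:=\langle\bar m,\zeta\rangle=3\langle m,\zeta\rangle .\tag{10}$$

Now differentiate the vanishing components $T(\bar u,u,u,Z)$ and $T(u,u,u,Z)$, using (6). Identify linear forms in $Z$ with vectors in $V\otimes\mathbb C$. The formulas above yield
$$\begin{aligned}
(\nabla_uT)(\bar u,u,u,\cdot)&=-T(\bar m,u,u,\cdot)-2T(\bar u,u,n,\cdot)+T_{uuu\bar u}\,\bar m+T_{uu\bar u\bar u}\,n\\
&=-\langle\bar m,\bar m\rangle\zeta-2\gamma\bar m-\kappa^2\big(3|\zeta|^2\zeta+2\langle\zeta,\zeta\rangle\bar\zeta\big),\\
(\nabla_{\bar u}T)(u,u,u,\cdot)&=-3T(m,u,u,\cdot)+T_{uuu\bar u}\,m+T_{uuuu}\,\bar n\\
&=-3|m|^2\zeta-\gamma(m+\bar m)-3\kappa^2\langle\zeta,\zeta\rangle\bar\zeta .
\end{aligned}$$
The Gauss equation gives $R(u,\bar u)u=-|\zeta|^2u$ and $R(u,\bar u)Z=\langle\bar\zeta,Z\rangle\zeta-\langle\zeta,Z\rangle\bar\zeta$. By the Ricci identity for $C$, the first derivative above minus the second equals $3|\zeta|^2\zeta-\langle\zeta,\zeta\rangle\bar\zeta$. Therefore
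$$(1+\kappa^2)\big(3|\zeta|^2\zeta-\langle\zeta,\zeta\rangle\bar\zeta\big)=\big(3|m|^2-\langle\bar m,\bar m\rangle\big)\zeta+\gamma(m-\bar m).\tag{11}$$

At a given point, change the phase of $u$ and the basis of $V$ so that $\zeta=(A,iB)$ with $A,B$ real and nonzero. Equation (10) says that $\operatorname{Re}m+2i\operatorname{Im}m$ is orthogonal to $\zeta$. So there are real numbers $a,b$ with
$$\operatorname{Re}m=2(bB,aA),\qquad\operatorname{Im}m=(-aB,bA).$$
Put $F_1=2A^2+4B^2$ and $F_2=4A^2+2B^2$. The two components of (11), divided by $A$ and $iB$, are
$$\begin{aligned}
(1+\kappa^2)F_1&=2a^2F_2+2b^2F_1+6a^2B^2+iab(4A^2-10B^2),\\
(1+\kappa^2)F_2&=2a^2F_2+2b^2F_1+6b^2A^2+iab(10A^2-4B^2).
\end{aligned}$$
The imaginary parts force $ab=0$. If $b=0$, the second equation gives $1+\kappa^2=2a^2$. The first then gives $F_1=F_2+3B^2$, that is, $2A^2+B^2=0$. If $a=0$, we get $A^2+2B^2=0$ in the same way. Both are impossible. $\square$

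#### 3.4.3. Discrete symmetry at least $\mathbb Z_3$

**Theorem 3.10.** *Suppose that $G$ is finite and contains a rotation of order 3 that fixes a plane. Then $C$ has type I with $r\ne0$, and locally one of the following holds.*

1. *$\xi=0$. Then $L$ is a product of two holomorphic curves. This is the case of Ionel's group of order 18.*
2. *$C=r'(x_1^3-3x_1x_2^2)+3s\,x_3(x_1^2+x_2^2+x_4^2-x_3^2)$ with $r's\ne0$. Then $L$ is an open subset of an asymptotically conical 4-fold of the form (c).*
3. *$L$ has the form (d), with $C_\psi\neq0$. It is foliated by rescaled copies of the minimal Legendrian surface $\psi$, and by congruent copies of the pseudo-holomorphic profile.*

*The family in (3) depends on four functions of one variable, and its general member has stabilizer $\mathbb Z_3$. The subfamily $C(f,f,f)=0$ depends on two functions of one variable, and its general member has stabilizer the dihedral group $D_3$ of order 6.*

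**Proof.** Since $G$ is finite, $r\ne0$, and case (2) of Proposition 3.4 is excluded. Its other three cases give the three alternatives.

Conversely, by (4), every $\psi$ and every profile give a cubic of type I. A Legendrian surface is locally the 1-jet graph of a function of two variables, and being special is one second order elliptic equation for that function. So $\psi$ depends on two functions of one variable. By (8), the profile contributes two more. By Proposition 3.7, it contributes only two constants when $C(f,f,f)=0$, and general initial data in (8) violate this condition.

It remains to find the stabilizers. For general $\psi$ the norm $|C_\psi|$ is nonconstant; see [Ha] for examples. The $G$-invariant quadratic form $X\mapsto|C_X|^2$ makes $U$ and $V$ orthogonal, and it has the eigenvalue $|r|^2+2|\xi|^2$ on $U$. This eigenvalue varies along $N$, while the eigenvalues on $V$ depend only on the profile. So at a generic point $G$ preserves $U$, and with it $V$, $\xi$ and $C|_U$. As in the proof of Theorem 3.6, $G=D_3$ if $C(f,f,f)=0$, and $G=\mathbb Z_3$ otherwise. $\square$

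**Theorem 3.11.** *Suppose that $G$ is finite and contains a rotation of order 3 with no nonzero fixed vector. Then $L$ is holomorphic for a constant orthogonal complex structure $K$ that anticommutes with $J$. If the binary cubic $\varphi$ has a double root at each point, then $L$ is ruled by $K$-complex lines.*

The second assertion is Ionel's case of $D_3$-symmetry for this rotation.

**Proof.** The cubic has type II, and $\varphi$ is not a cube because $G$ is finite. So Lemma 3.5 gives the first assertion.

For the second, take $v$ along the double root. Then $C_{vvv}=C_{uvv}=0$ and $a=C_{uuv}\ne0$. By (1),
$$T(\cdot,v,v,v)=0,\qquad T(\cdot,u,v,v)=2a\bar\sigma .$$
Symmetry gives $\bar\sigma(v)=0$. Lemma 3.5 gives $\bar\sigma(\bar v)=0$ and $\tau=0$. Thus $P=0$. Since also $C_ZZ'=0$, the leaves of $V$ are open subsets of affine planes, and they are $K$-invariant. $\square$

**Proof of Theorem 1.1.** Planes belong to family (a), so let $C\ne0$. If $G$ has an element of order greater than 3, then by Theorems 3.6 and 3.9 it contains all rotations of a plane or equals $\mathbb O^+$. In either case it contains a rotation of order 3 that fixes a plane. Whenever $G$ contains such a rotation, Proposition 3.4 gives one of (a)–(d). Otherwise $G$ is finite and Theorem 3.11 gives (e).

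For the converse, note that a harmonic cubic on a plane is fixed by the rotations of order 3. This settles (a) and, with (4), also (c) and (d). In (b) we have $C_Z=0$ along the rulings, so $C$ is a harmonic cubic on a plane. In (e) the second fundamental form is $K$-bilinear, so $K$ anticommutes with every $C_X$, and $\exp(2\pi K/3)$ fixes $C$. $\square$

**Open problem.** As in [Io], the stabilizers whose nontrivial elements all have order 2 are not classified here.
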